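# Simulation of Finite Width Effects to Any Order in a Factorised Event Generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a cascade of production and decay steps can reproduce the full tree-level matrix element, including non-resonant diagrams and interference, to any order in $\epsilon\sim\Gamma/M$. The method rests on an exact decomposition of the amplitude into resonance propagators and pole-free, gauge-invariant vertices. It holds for any spin, for nested, overlapping and degenerate resonances, and across thresholds. For cascades of two-body decays, amplitudes with at most $k+2$ outgoing particles give unit-weight events whose fully differential error is $O(\epsilon^{k+1})$, up to logarithms. No method using only those amplitudes can achieve a higher power. The final-state particles are assumed to be massive.

## 1. Introduction

Models of new physics typically predict heavy particles with long decay chains. The full matrix element for such a chain is expensive, so general-purpose generators simulate production and decay as separate steps.

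Gigg and Richardson [1] included finite widths in this approach. They attach a running-width weight factor to each resonance and rescale the production momenta to protect gauge invariance. Spin correlations are handled by the algorithm of Ref. [2]. Four problems remain:

1. non-resonant diagrams are absent;
2. different decay chains leading to the same final state do not interfere;
3. the off-shell parts of the propagator numerators are dropped, and the result depends on the rescaling;
4. the accuracy is checked in examples, and there is no way to increase it systematically.

Later generators also work at leading order in $\Gamma/M$. Sherpa smears the resonance masses after generation [3], while MadSpin reweights with the resonant diagrams [4]. MadSpin2 [5] offers both a gauge-dependent off-shell treatment and a gauge-invariant pole approximation. Neither contains non-resonant diagrams, and neither populates energies below the production threshold. The accuracy of the narrow width approximation and its threshold behaviour were studied in Ref. [6], and interference between nearby resonances was added in Ref. [7].

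The closest earlier work is the pole scheme [8], which separates an amplitude into gauge-invariant poles and a remainder. As formulated by Aeppli, van Oldenborgh and Wyler, it breaks down near thresholds and excludes overlapping resonance channels. Denner, Lombardi and Schwan [9] treat nested and overlapping resonances in the leading pole approximation, but regulate additional poles with widths that formally break gauge invariance. Systematic expansions in $\Gamma/M$ are available from effective field theory [10] and modified perturbation theory [11], but they do not supply a positive probability density for a general cascade.

In this paper we carry the pole scheme to all orders for an arbitrary set of resonances and turn it into a cascade generator. Several ingredients are borrowed. The term "resonance history" comes from Ref. [12], where the square of the full amplitude is partitioned. The subtraction of a reshuffled resonance is familiar from diagram subtraction [13], and our recursion is modelled on the subtraction of subdivergences [14]. To our knowledge the resulting decomposition, the generator and its optimal error bound are new.

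The next section states our assumptions. Section 3 constructs the vertices and Sect. 4 gives examples. The error bound is presented in Sect. 5 and the generator in Sect. 6, followed by a summary. The proofs are in the appendices.

## 2. Narrow Width Approximation

The narrow width approximation keeps only the term of the amplitude with the most resonant propagators. The method of Ref. [1] restores their line shapes through the weight

$$
\frac{\mathrm dm^2}{\pi}\,\frac{m\Gamma(m)}{(m^2-M^2)^2+m^2\Gamma^2(m)} . \tag{2.1}
$$

Its justification requires that thresholds be distant and non-resonant terms small. We drop both conditions.

Consider two massless particles colliding to give $n\ge2$ massive particles, which are treated as stable. A finite list of particles are declared to be *resonances*. Cutting $s$-channel resonance lines in the tree diagrams produces production and decay *subprocesses*. We assume that:

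1. Each resonance is an irreducible multiplet of spin and colour. It is either self-conjugate or distinguished from its antiparticle by a conserved charge.
2. The resonance masses $\mathbf M=(M_Y)$ are independent parameters of a family of gauge-invariant models. The family is defined for $\|\mathbf M-\mathbf M^0\|\le2R$ in the maximum norm, with positive masses and with couplings analytic in the masses.
3. Throughout this family, any other particle in an $s$-channel of the process or of a subprocess is lighter than the sum of the outgoing masses to which it is attached.
4. A tree amplitude with $r$ legs is proportional to $g^{r-2}$. With $\epsilon=g^2<1/2$, each ratio $\Gamma_Y/M_Y$ lies between two positive constants times $\epsilon^{a_Y}$, for an integer $a_Y\ge1$.

In the Standard Model the top, $W$, $Z$ and Higgs masses are already independent. In any other model, a family as in condition 2 is obtained by varying the mass terms separately in unitary gauge. This respects colour and electromagnetic gauge invariance, and the broken symmetry is then realised non-linearly [15].

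Condition 3 says that everything able to go on shell has been declared a resonance. In condition 4, $a_Y=1$ for a particle with an open two-body decay, and $a_Y=2$ if its decays begin with three bodies.

## 3. Off-Shell Vertices

A *channel* $c=(Y,I)$ is a line of the resonance $Y$ that carries the total momentum $q_I$ of a set $I$ of outgoing legs. We write

$$
D_c=M_Y^2-q_I^2,\qquad \bar D_c=D_c-iM_Y\Gamma_Y .
$$

A *history* $h$ is a set of channels, possibly empty, that occur together in some tree diagram. Contracting all other lines of that diagram gives a tree whose vertices $v$ are subprocesses.

To each subprocess with $d$ outgoing legs we shall assign a tensor $V(\vec p;\mathbf M)$ in the physical spin and colour indices of its legs. Here $\vec p=(\vec p_1,\dots,\vec p_d)$ are the outgoing three-momenta in their common rest frame. The vertex depends on these three-momenta but **not on the energies**, so it can be evaluated whether or not its legs are on shell.

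We use canonical spin states, defined by pure boosts. A decay vertex is carried to any other frame by the Wigner rotations of its legs. These depend only on four-velocities, so they are also defined off shell. Fermionic legs are taken to anticommute.

The zero-width amplitude of a history is

$$
\mathcal A_h=\prod_{c\in h}\frac1{D_c}\;\prod_{v}V_v , \tag{3.1}
$$

with the indices of each resonance summed. It remains to define $V$. Let

$$
E(\vec p)=\sum_{a=1}^d\sqrt{M_a^2+\vec p_a^{\,2}}
$$

be the total energy that the legs would have on their mass shells.

### 3.1 Off-Shell Masses in Particle Decay

Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to one for $|x|\le\frac12$ and to zero for $|x|\ge1$. Choose windows $\Delta_2,\dots,\Delta_n>0$, independent of $\epsilon$, whose sum is less than $R$.

For the decay of $X$ to $d$ legs, with tree amplitude $\mathcal A$, define

$$
V(\vec p;\mathbf M)=\chi\!\left(\frac{E(\vec p)-M_X}{\Delta_d}\right)
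\Big[\mathcal A-\sum_{h\neq\emptyset}\mathcal A_h\Big]_{M_X\to E(\vec p)} . \tag{3.2}
$$

The bracket is evaluated with on-shell outgoing legs, in the model where $X$ has mass $E(\vec p)$. It therefore refers to a physical decay with real momenta. Giving the parent a shifted mass is the idea behind the running width of Ref. [1], applied here to amplitudes.

The sum in Eq. (3.2) contains only vertices with fewer than $d$ outgoing legs, so the definition is recursive. If $X$ or its antiparticle is among the outgoing legs, we set $V=0$.

### 3.2 Off-Shell Masses in Particle Production

For a production subprocess, define

$$
V(\vec p;\mathbf M)=\Big[\mathcal A-\sum_{h\neq\emptyset}\mathcal A_h\Big]_{\sqrt s=E(\vec p)} . \tag{3.3}
$$

The outgoing legs are again on shell, and the beams keep their directions. Because the energy is allowed to change, this configuration exists even when the actual collision is below threshold. The case $d=1$ describes $s$-channel resonance production.

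**Theorem 1.** *For $\|\mathbf M-\mathbf M^0\|\le R$, the vertices (3.2) and (3.3) extend to infinitely differentiable functions of the momenta and masses. The complete tree amplitude is*

$$
\mathcal A=\sum_h\mathcal A_h . \tag{3.4}
$$

*Each vertex is independent of the gauge fixing, and each term satisfies the Ward identities of the incoming gauge bosons separately.*

The proof is in Appendix A. The substance of the theorem is the smoothness. The subtractions cancel every pole, including at thresholds and where several poles meet.

Let $\mathcal M_h$ denote Eq. (3.1) with each $D_c$ replaced by $\bar D_c$. The widths enter only through scalar factors, so $\mathcal M_h$ is gauge invariant for any choice of them.

## 4. Examples

### 4.1 Squark Pair Production

The off-shell amplitude for $g^ag^b\to\tilde q\tilde q^*$ violates the Ward identity by a term proportional to $m_3^2-m_4^2$ [1]. The vertex (3.3) has no such term. Let $\vec p$ be the squark momentum, let gluon $a$ travel along the $z$-axis, and let $\vec e_{1,2}$ be transverse polarisations. Inserting the standard on-shell amplitude gives, up to a phase,

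$$
V=g_s^2\left(\{t^a,t^b\}+\frac{p_z\,[t^a,t^b]}{\sqrt{M^2+\vec p^{\,2}}}\right)
\left(\vec e_1\!\cdot\vec e_2-\frac{2(\vec e_1\!\cdot\vec p)(\vec e_2\!\cdot\vec p)}{M^2+p_T^2}\right). \tag{4.1}
$$

The off-shell masses enter only through $|\vec p|=\lambda^{1/2}(s,m_3^2,m_4^2)/2\sqrt s$, where $\lambda$ is the Källén function. The expression is regular for all $m_3$ and $m_4$, including when $s<4M^2$.

Like any projection, this one is a choice. Its effect is compensated exactly by the vertices with more legs.

### 4.2 Top Pair Production

Consider $gg\to b\bar bW^+W^-$ with stable $W$ bosons, one of the benchmarks of Ref. [1]. The top quark is the only resonance, and Eq. (3.4) reads

$$
\mathcal A=\frac{V_{t\bar t}V_tV_{\bar t}}{D_tD_{\bar t}}
+\frac{V_{t\bar bW}V_t}{D_t}
+\frac{V_{\bar tbW}V_{\bar t}}{D_{\bar t}}
+V_{b\bar bWW}. \tag{4.2}
$$

Here $V_t$ is the vertex for $t\to bW^+$, and

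$$
V_{t\bar bW}=\mathcal A(gg\to t\bar bW^-)-\frac{V_{t\bar t}V_{\bar t}}{D_{\bar t}} .
$$

The first term of Eq. (4.2) is a double-pole approximation. The next two contain the singly resonant diagrams, the off-shell parts of the numerators and the compensation for the projection. They need only $2\to3$ amplitudes. By Theorem 2 below, including them reduces the error to $O(\epsilon^2\ln^2\epsilon)$.

## 5. Off-Shell Cross Sections

Write the cross section as $\sigma=\int\mathrm d\mu\,|\mathcal M|^2$, where $|\cdot|^2$ includes the spin and colour sums and

$$
\mathrm d\mu=\mathrm ds\,\mathcal L(s)\,\mathrm d\Phi_n .
$$

The function $\mathcal L$ contains the luminosity, flux, averaging and symmetry factors. It is bounded and vanishes above some $s_{\max}$. From now on the masses lie in the range $\|\mathbf M-\mathbf M^0\|<R$.

Put $\ell=2$ if all histories beginning with $2\to1$ production vanish on the support of $\mu$ throughout this range. In that case a fixed collision energy is also allowed. Otherwise put $\ell=1$. An open cascade has a narrow width cross section of order $\epsilon^\ell$.

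We require that decay vertices of $Y$ with at most $a_Y$ outgoing legs vanish identically, which is automatic for $a_Y=1$. The *order* of a vertex with $d$ outgoing legs is

$$
o_v=d-\ell\quad\text{(production)},\qquad o_v=d-1-a_Y\quad\text{(decay of }Y). \tag{5.1}
$$

The order of a history is $o(h)=\sum_vo_v$. Let $\mathcal H$ be the set of histories whose vertices have non-negative order and are not identically zero. Only these contribute to Eq. (3.4). Let $\mathcal H_k\subset\mathcal H$ contain those in which every vertex has order at most $k$, and define

$$
\mathcal M^{(k)}=\sum_{h\in\mathcal H_k}f_h\,\mathcal M_h . \tag{5.2}
$$

The full matrix element $\mathcal M$ depends on how the widths are introduced. We can match any of three schemes.

1. **Pole scheme.** Here $\mathcal M=\sum_{h\in\mathcal H}\mathcal M_h$, and $f_h=1$.
2. **Fudge-factor scheme** [16], the reference used in Ref. [1]. Here $\mathcal M=\mathcal A\prod_cD_c/\bar D_c$, with the product taken over the channels occurring in $\mathcal H$. We use $f_h=\prod_{c\notin h}D_c/\bar D_c$.
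3. **Complex-mass scheme** [17]. Here $\mathcal M$ is $\mathcal A$ with $M_Y^2\to M_Y^2-iM_Y\Gamma_Y$ everywhere. We use $f_h=1$. Each $V_v$ is replaced by its Taylor polynomial of degree $k-o_v$ in the squared masses, taken at fixed $\vec p$ and evaluated at the complex masses.

**Theorem 2.** *Let $N$ be the largest number of resonances in a history. In each scheme, and for every $k\ge0$,*

$$
\int\mathrm d\mu\,\Big||\mathcal M|^2-|\mathcal M^{(k)}|^2\Big|\le C\,\epsilon^{\ell+k+1}\ln^N(1/\epsilon), \tag{5.3}
$$

$$
\int\mathrm d\mu\,\big|\mathcal M-\mathcal M^{(k)}\big|^2\le C\,\epsilon^{\ell+k+1}. \tag{5.4}
$$

*The constant is independent of $\epsilon$ and of the masses in the stated range. For collisions at fixed energy it is also independent of $s\le s_{\max}$.*

The absolute value in Eq. (5.3) is inside the integral. The bound therefore holds for all cuts and histogram bins at once, however narrow. For an open cascade the relative error is $O(\epsilon^{k+1})$ up to logarithms.

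The bound is absolute, and its constant stays finite when two resonances become degenerate or a threshold is crossed. The total widths must keep the scaling of condition 4.

When all $a_Y=1$, Eq. (5.2) needs only amplitudes with at most $k+2$ outgoing legs. This is as few as possible.

**Theorem 3.** *Suppose that a simulation uses only the masses, the total widths, and the production and decay tree amplitudes with at most $k+2$ outgoing legs. Then there is a model satisfying our assumptions, with $\ell=2$ and all $a_Y=1$, in which its error is at least $c\,\epsilon^{\ell+k+1}$ for some $c>0$.*

Both theorems are proved in Appendix B. The case $k=0$ makes precise the remark in Ref. [1] that a generator built on $2\to2$ scattering cannot capture non-resonant effects. Theorem 2 shows that each additional leg removes one more order of the error.

## 6. Merging Decays of Different Multiplicity

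### 6.1 Two- and Three-Body Decays

The method of Ref. [1] switches from a three-body to a two-body decay at the on-shell threshold. No switch is needed here.

Take scalar particles, with $X\to bY$, $Y\to de$ and a contact interaction, so that $\mathcal A=g_1g_2/(M_Y^2-m^2)+\kappa$ with $m^2=q_{de}^2$. For on-shell $X$, Eq. (3.2) gives

$$
V_{X\to bde}=\kappa+g_1g_2\,\frac{1-\chi_X\chi_Y}{M_Y^2-m^2},
$$

where $\chi_X$ and $\chi_Y$ are the cutoffs of the two-body vertices. Both arguments have modulus at most $|m-M_Y|/\Delta_2$, so

$$
|V_{X\to bde}-\kappa|\le\frac{2|g_1g_2|}{M_Y\Delta_2}
$$

for every $M_X$. Once $M_X$ is more than $\Delta_2$ below threshold, $\chi_X$ vanishes and the vertex is the ordinary three-body amplitude. The two modes coexist smoothly in between, with no double counting.

### 6.2 The Cascade

Every vertex of order at most $k$ is entered in the production or decay tables as a separate mode. Choose a parameter $0<\eta\le1$, which affects only the efficiency. For each channel $c=(Y,I)$ define a weight and a running width recursively:

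$$
w_c(m^2)=\frac1\pi\frac{m\gamma_c(m)}{|\bar D_c|^2}, \tag{6.1}
$$

$$
2m\gamma_c(m)=\frac1{n_Y}\sum_v\eta^{-o_v}\int\mathrm d\nu_v\,\operatorname{tr}V_v^\dagger V_v,
\qquad
\mathrm d\nu_v=\mathrm d\Phi_d\prod_j w_j(m_j^2)\,\mathrm dm_j^2 . \tag{6.2}
$$

The sum runs over the retained vertices that can begin the decay $Y\to I$. The product runs over their outgoing resonances, and $n_Y$ counts the spin and colour states of $Y$. Equation (6.1) has the form of Eq. (2.1), but it is now exact for any spin.

An event is generated as follows.

1. Choose a production vertex and its kinematics with density proportional to $\eta^{-o_v}|V_v|^2\,\mathcal L\,\mathrm ds\,\mathrm d\nu_v$.
2. Take an undecayed resonance $c$ of mass $m$, and compute its normalised density matrix $\rho$ from the event so far, as in Ref. [2]. Choose its decay vertex and kinematics with density
$$
\frac{\eta^{-o_v}\operatorname{tr}(V_v\rho V_v^\dagger)}{2m\gamma_c(m)}\,\mathrm d\nu_v . \tag{6.3}
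$$
Repeat until no resonance is left.
3. Accept the event with probability
$$
P=\frac{|\mathcal M^{(k)}|^2}{ZS},\qquad
S=\sum_{h\in\mathcal H_k}\eta^{-o(h)}|\mathcal M_h|^2,\qquad
Z=\sum_{h\in\mathcal H_k}\eta^{o(h)} . \tag{6.4}
$$
If it is rejected, return to step 1.

The last step is a multi-channel correction in the spirit of Ref. [18]. It restores the interference between histories and uses only the same small vertices. If all histories are subsets of one chain of $N$ two-body decays, the number of distinct vertices grows linearly with $N$ at fixed $k$.

**Theorem 4.** *The probability $P$ lies in $[0,1]$, and accepted events are distributed exactly according to $|\mathcal M^{(k)}|^2\mathrm d\mu$. Suppose in addition that $\sigma\ge c\,\epsilon^\ell$ for some $c>0$. Then, as $\epsilon\to0$:*

*(a) For fixed $\eta$, the acceptance rate stays bounded away from zero.*

*(b) If there is a single history of order zero, then $\eta=\sqrt\epsilon$ gives an acceptance rate $1-O(\sqrt\epsilon)$ in the pole and complex-mass schemes.*

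*(c) In the pole and fudge-factor schemes, the untruncated distribution $|\mathcal M|^2\mathrm d\mu$ can be generated exactly. Once the running widths and upper bounds on the vertices have been tabulated, the probability that an event requires any vertex of order above $j$ is $O(\epsilon^{j+1}\ln^N(1/\epsilon))$.*

The proof is in Appendix C. Part (c) uses the series method of rejection sampling [19]. In the narrow width limit, almost all exact events need only the amplitudes of the ordinary cascade.

## 7. Summary

We have decomposed the tree amplitude exactly into resonance propagators and smooth gauge-invariant vertices. The resulting cascade includes non-resonant diagrams, interference, spin correlations and threshold regions, with unit event weights. It reproduces the full matrix element to any chosen order in $\Gamma/M$, and the order is optimal for the amplitudes used.

The results concern tree-level matrix elements. Radiative corrections are formally of the same order as the first width corrections and are not included. Massless final-state particles would need a separate treatment of infrared singularities. The constants depend on the process, the windows and the lightest masses, and we claim no uniformity in the number of particles. The algorithm has not been implemented numerically.

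## Appendix A. Derivation of the Decomposition

### A.1 Singularities of the Amplitude

Use unitary gauge for massive vector bosons and Feynman gauge for massless ones. The numerators of the diagrams are smooth in the momenta and masses.

A $t$-channel line has momentum $r=k_1-q_I=q_{I^c}-k_2$, where $k_{1,2}$ are the incoming momenta and $I$, $I^c$ are non-empty. If $r^2\ge0$, then either $r$ or $-r$ is future-directed or zero. Hence $k_1=q_I+r$ or $k_2=q_{I^c}-r$ would be timelike, which is impossible. So $r^2<0$, and these propagators are regular.

The $s$-channel propagators of particles other than resonances are regular by condition 3. It follows that $\mathcal A\prod_cD_c$ is smooth.

The diagrams containing a line $c=(Y,I)$ are pairs of diagrams for two subprocesses. In the *upper* subprocess the legs $I$ are replaced by $Y$, and the *lower* one is $Y\to I$. Where only $D_c$ vanishes, the standard factorisation on a pole [20] gives

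$$
D_c\,\mathcal A\big|_{D_c=0}=\mathcal A_{\rm upper}\cdot\mathcal A_{\rm lower}, \tag{A.1}
$$

summed over the physical states of $Y$.

### A.2 The Induction

Put $r_1=2R$ and $r_d=2R-\Delta_2-\dots-\Delta_d$, so that $r_n>R$. We prove by induction on $d$ that, for $\|\mathbf M-\mathbf M^0\|<r_d$:

- decay vertices with $d$ outgoing legs are smooth, and covariant under rotations and colour transformations;
- Eq. (3.4) holds for every on-shell decay to $d$ legs that do not include the parent or its antiparticle.

We then repeat the induction for production, with $\|\mathbf M-\mathbf M^0\|<r_n$. The two cases can be treated together. The initial cases, $1\to2$ and $2\to1$, have no propagators.

Let $\hat{\mathcal A}$ be the bracket in Eq. (3.2) or (3.3). For production its independent variables are $\vec p$ and the masses. For a decay of $X$ they are $\vec p$ and the masses other than $M_X$, and we work on the open set where the mass vector with $M_X=E(\vec p)$ is within $r_{d-1}$ of $\mathbf M^0$. This set contains the support of the cutoff in Eq. (3.2). It is therefore enough to show that $\hat{\mathcal A}$ is smooth there.

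Every $q_I$ is timelike, so all boosts and Wigner rotations are smooth. By the induction hypothesis,

$$
\mathcal N=\hat{\mathcal A}\prod_cD_c
$$

is smooth. Let $H_c$ be the zero set of $D_c$.

**Step 1: each non-empty $H_c$ is a smooth hypersurface.** If $I$ contains $Y$ or its antiparticle, then $q_I^2>M_Y^2$. If $Y$ has the species of the decaying parent, then $q_I^2<M_Y^2$. In both cases $H_c$ is empty.

Otherwise $M_Y$ is an independent variable, and $q_I^2$ does not depend on it at fixed $\vec p$. Thus $\partial D_c/\partial M_Y^2=1$. This remains true at thresholds, and it is the reason for treating the masses as variables.

**Step 2: distinct hypersurfaces $H_c$ and $H_{c'}$ share no open piece.** Write $c'=(Y',I')$. If $I=I'$, varying $M_{Y'}$ preserves $D_c$ and changes $D_{c'}$.

If $I\ne I'$, we may suppose that some leg $b$ lies in $I'$ but not in $I$. Vary $p_b$ on its mass shell, keeping the other outgoing momenta fixed, and then boost back to the rest frame. This preserves $D_c$. However,

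$$
q_{I'}^2=M_b^2+r^2+2p_b\cdot r,\qquad r=q_{I'}-p_b ,
$$

with $r$ timelike, is not constant on any open part of the mass shell. So no open piece of $H_c$ lies in $H_{c'}$. Both are smooth hypersurfaces, so a piece open in one and contained in the other would be open in both. Their intersection is therefore nowhere dense in each.

**Step 3: $\mathcal N$ vanishes on each $H_c$.** Take a point of $H_c$ on no other hypersurface. Histories that do not contain $c$ give no residue there. Those containing $c$ are in one-to-one correspondence with pairs of upper and lower histories, either of which may be empty.

At this point $Y$ is on shell, so both subprocesses have physical kinematics in the same model. Step 1 shows that neither has its parent among its outgoing legs. The induction hypothesis applies to both, and Lorentz covariance lets us evaluate the lower one in the moving frame. Hence

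$$
D_c\sum_{h\ni c}\mathcal A_h
=\Big(\sum_{h_{\rm upper}}\mathcal A_{h_{\rm upper}}\Big)\cdot\Big(\sum_{h_{\rm lower}}\mathcal A_{h_{\rm lower}}\Big)
=\mathcal A_{\rm upper}\cdot\mathcal A_{\rm lower}.
$$

This cancels Eq. (A.1), so $\mathcal N=0$ at the point. Such points are dense in $H_c$ by Step 2, and continuity gives $\mathcal N=0$ on all of $H_c$.

**Step 4: division.** By Step 1 we can use $x=D_c$ as a local coordinate, with the remaining coordinates denoted by $y$. Then

$$
\mathcal N(x,y)=x\int_0^1\mathrm dt\,(\partial_x\mathcal N)(tx,y),
$$

so $\mathcal N/D_c$ is smooth. The quotient vanishes on $H_{c'}\setminus H_c$, and hence on all of $H_{c'}$ by Step 2. Dividing by each $D_c$ in turn shows that $\hat{\mathcal A}$ is smooth.

Covariance is inherited from $\mathcal A$ and the smaller vertices. When all external legs are on shell, the cutoff equals one and no mass or energy is shifted. Then $\mathcal A_\emptyset=V=\hat{\mathcal A}$, which is Eq. (3.4). This completes the induction.

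### A.3 Gauge Invariance

Every vertex is built from complete on-shell amplitudes of models in the family, so it is independent of the gauge fixing.

The projection (3.3) multiplies each incoming momentum by a positive number. Replacing an incoming polarisation vector by the corresponding momentum therefore annihilates the amplitude $\mathcal A$ in Eq. (3.3). By induction it also annihilates each subtraction, and hence $V$. ∎

## Appendix B. Derivation of the Error Bounds

### B.1 Proof of Theorem 2

Let $L=\ln(1/\epsilon)$ and

$$
B_h=g^n\prod_{c\in h}|\bar D_c|^{-1}.
$$

By Theorem 1, the vertices and their derivatives are bounded on the compact range of momenta and masses. Hence $|\mathcal M_h|\le CB_h$.

Each decay vertex raises the number of particles by $d-1$. Summing Eq. (5.1) over the vertices therefore gives

$$
\sum_{c\in h}a_c=n-\ell-o(h), \tag{B.1}
$$

where $a_c=a_Y$ for $c=(Y,I)$.

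The phase space factorises along any history as

$$
\mathrm d\Phi_n=\prod_{c\in h}\frac{\mathrm dq_c^2}{2\pi}\prod_v\mathrm d\Phi_{d_v}.
$$

Each phase-space volume with $d_v\ge2$ is bounded. A $2\to1$ vertex simply identifies $q_c^2$ with $s$, and $\mathcal L$ is bounded. The variables $(q_c^2)_{c\in h}$ thus have a bounded density under $\mu$, supported in a bounded box.

On a bounded interval,

$$
\sup|\bar D_c|^{-1}\le C\epsilon^{-a_c},\qquad
\int\frac{\mathrm dq^2}{|\bar D_c|}\le CL,\qquad
\int\frac{\mathrm dq^2}{|\bar D_c|^2}\le C\epsilon^{-a_c}.
$$

Combining these with Eq. (B.1) gives

$$
\int\mathrm d\mu\,B_h^2\le C\epsilon^{\ell+o(h)},\qquad
\int\mathrm d\mu\,B_hB_{h'}\le\sup B_h\int\mathrm d\mu\,B_{h'}\le C\epsilon^{\ell+o(h)}L^N . \tag{B.2}
$$

The second estimate needs no assumption on how the poles of $h$ and $h'$ intersect.

We claim that in each scheme

$$
|\mathcal M-\mathcal M^{(k)}|\le C\sum_{h\in\mathcal H\cup\{\emptyset\}}\epsilon^{j_h}B_h,
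\qquad j_h=\max\{0,\,k+1-o(h)\}. \tag{B.3}
$$

In the pole and fudge-factor schemes, $\mathcal M=\sum_{h\in\mathcal H}f_h\mathcal M_h$ exactly, with $|f_h|\le1$. Every omitted history has $o(h)\ge k+1$, so Eq. (B.3) follows.

For the complex-mass scheme, let $x=(M_Y^2)$ and $\delta=(-iM_Y\Gamma_Y)=O(\epsilon)$. At fixed final-state momenta, Theorem 1 gives

$$
\mathcal A\prod_cD_c=\sum_{h\in\mathcal H}\prod_vV_v\prod_{c\notin h}D_c , \tag{B.4}
$$

where the products over $c$ now range over all channels. This is an identity between smooth functions of $x$, and its left-hand side is analytic.

Let $T_r$ denote the Taylor polynomial of degree $r\ge1$ about $x$, evaluated at $x+\delta$. It preserves products up to $O(\epsilon^{r+1})$, and $T_rD_c=\bar D_c$. Applying it to Eq. (B.4) gives

$$
\mathcal M\prod_c\bar D_c=\sum_{h\in\mathcal H}\prod_vT_rV_v\prod_{c\notin h}\bar D_c+O(g^n\epsilon^{r+1}).
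$$

Choose $r=k+1+\sum_ca_c$ and divide by $\prod_c\bar D_c$. The remainder is at most $C\epsilon^{k+1}B_\emptyset$.

Histories outside $\mathcal H_k$ contribute at most $CB_h$ and have $j_h=0$. In the others, replacing $T_rV_v$ by the polynomial of degree $k-o_v$ changes the term by at most $C\epsilon^{k+1-o_v}B_h$. Since $o_v\le o(h)$ and $o_v\le k$, this is at most $C\epsilon^{j_h}B_h$. This proves Eq. (B.3).

Finally, both $|\mathcal M|$ and $|\mathcal M^{(k)}|$ are bounded by $C\sum_hB_h$, and

$$
\Big||\mathcal M|^2-|\mathcal M^{(k)}|^2\Big|\le|\mathcal M-\mathcal M^{(k)}|\,\big(|\mathcal M|+|\mathcal M^{(k)}|\big).
$$

As $j_h+o(h)\ge k+1$, Eqs. (B.2) and (B.3) give Eqs. (5.3) and (5.4). ∎

### B.2 Proof of Theorem 3

Take real scalars: a massless beam particle $\phi$, a resonance $X$, and stable massive particles $u$, $w$ and $w'$, with $m_w=m_{w'}$. Choose $M_X>\max\{2m_u,(k+3)m_w\}$ and a fixed energy $\sqrt s>2M_X$.

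Model A has the interactions

$$
g^2\phi^2X^2,\qquad g\,Xu^2,\qquad g^{k+2}Xw^{k+3},
$$

with fixed non-zero coefficients. Model B has $w'$ in place of $w$. The two models have the same masses and the same total width, and $\Gamma_X/M_X$ is of order $\epsilon$.

A tree diagram containing the last interaction has at least $k+3$ outgoing legs if it describes a decay. It has at least $k+4$ if it describes production from $\phi\phi$. The simulation therefore receives identical input in the two models.

Consider the final state of two $u$ and $k+3$ particles $w$. Its cross section vanishes in model B.

In model A, a diagram must contain each of the three interactions, and counting legs shows that each occurs exactly once. The only diagram is $\phi\phi\to XX$ followed by the two decays. Its amplitude is a non-zero constant times $g^{k+5}/(\bar D_1\bar D_2)$. Both poles lie inside the phase space, so the cross section is at least a constant times $\epsilon^{k+5}\epsilon^{-2}=\epsilon^{k+3}$.

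The simulation makes the same prediction for both models. In at least one of them, its error is at least half this cross section. ∎

## Appendix C. Derivation of the Event Distribution

Fix the masses of a decaying resonance and its daughters. The operator $\int\mathrm d\Phi_d\,V_v^\dagger V_v$ commutes with rotations and colour transformations. By Schur's lemma it is a multiple of the identity, also when the masses are off shell. Equation (6.2) then shows that the density (6.3) is normalised for every $\rho$, and that the probability of choosing $v$ does not depend on $\rho$.

Let $\Psi$ be the contracted product of the vertices generated so far. Since $\rho$ is the reduced density matrix of $\Psi$, a decay changes $|\Psi|^2$ into $|\Psi|^2\operatorname{tr}(V_v\rho V_v^\dagger)$. The Wigner rotations are unitary and do not affect the normalisation. In the same step, the weight of the decaying resonance becomes

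$$
\frac{w_c}{2m\gamma_c}=\frac1{2\pi|\bar D_c|^2}.
$$

Multiplying the successive densities, steps 1 and 2 generate a history $h$ and its momenta with density proportional to $\eta^{-o(h)}|\mathcal M_h|^2\mathrm d\mu$. Summed over histories, this is $S\,\mathrm d\mu$.

The Cauchy–Schwarz inequality and $|f_h|\le1$ give $|\mathcal M^{(k)}|^2\le ZS$, so $P\le1$. The accepted density is proportional to $SP$, and hence to $|\mathcal M^{(k)}|^2$. The acceptance rate is

$$
\frac{\int\mathrm d\mu\,|\mathcal M^{(k)}|^2}{Z\int\mathrm d\mu\,S}.
$$

**Part (a).** For fixed $\eta$ the denominator is $O(\epsilon^\ell)$ by Eq. (B.2). The numerator is at least $c\,\epsilon^\ell/2$ for small $\epsilon$, by Theorem 2.

**Part (b).** Let $h_0$ be the history of order zero and put $\sigma_0=\int\mathrm d\mu\,|\mathcal M_{h_0}|^2$. With $\eta=\sqrt\epsilon$ we have $Z=1+O(\sqrt\epsilon)$. By Eq. (B.2), both $\int\mathrm d\mu\,S$ and the numerator equal $\sigma_0+O(\epsilon^{\ell+1/2})$. The numerator is of order $\epsilon^\ell$, which gives the claim.

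**Part (c).** Keep all of $\mathcal H$ and set $\eta=1$. By Eq. (B.2), and since $\int\mathrm d\mu\,S\ge\sigma/Z$, the cascade selects a vertex of order above $j$ with probability $O(\epsilon^{j+1})$.

For the veto, draw $U$ uniformly from $[0,1]$. The event is accepted if

$$
F=|\mathcal M|^2-UZS>0 .
$$

Let $F_j$ be the same expression with the sums in $\mathcal M$ and $S$ restricted to $\mathcal H_j$. The tabulated bounds on the vertices give

$$
|F-F_j|\le E_j=C\sum_{h\in\mathcal H\setminus\mathcal H_j}\ \sum_{h'\in\mathcal H}B_hB_{h'},
$$

and $E_j$ can be computed without evaluating any vertex.

Compute $F_0,F_1,\dots$ in turn, and stop as soon as $|F_j|>E_j$ or all histories have been included. The sign of $F$ is then known, so the decision is exact.

Continuing beyond stage $j$ requires $|F|\le2E_j$. At fixed momenta, this confines $U$ to an interval of length at most $4E_j/(ZS)$. Averaging over the cascade, the probability of continuing is at most

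$$
\frac{4\int\mathrm d\mu\,E_j}{Z\int\mathrm d\mu\,S}\le\frac4\sigma\int\mathrm d\mu\,E_j=O(\epsilon^{j+1}L^N),
$$

by Eq. (B.2). The expected number of trials per accepted event is bounded by part (a), so the same estimate holds per event. ∎
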